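\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}

\title{On minimum diameter-preserving subgraphs of the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A spanning subgraph of the $n$-dimensional hypercube is \emph{diameter-preserving} if it has diameter~$n$.
Graham and Harary, and Erd\H{o}s, Hamburger, Pippert and Weakley, asked in the 1990s how few edges such a subgraph can have.
The best known bounds are $2^n+(\frac12-o(1))2^n/n$ from below and $2^n+O(2^n/\sqrt{n})$ from above.
We close this gap by proving that the minimum is $2^n+(2+o(1))2^n/n$.
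We also show that if the diameter may grow to~$n+s$, for a fixed~$s$, then the minimum is $2^n+\Theta(2^n/n^{s+1})$.
Lastly, for every fixed $\Delta\geq 7$ and large~$n$ we construct a diameter-preserving subgraph with maximum degree at most~$\Delta$ and at most $2^n+(2+\frac{4}{\Delta-6}+o(1))2^n/n$ edges.
The best previous bound on the maximum degree, with no restriction on the number of edges, was~120.
Our constructions start from partitions of the hypercube into isometric paths, an approach that Brenner, Gregor, M\"utze and Verciani used to build Venn diagrams with few crossings.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The \emph{$n$-dimensional hypercube~$Q_n$} is the graph on $\{0,1\}^n$ in which two vertices are adjacent if they differ in exactly one position.
This position is the \emph{direction} of the edge.
Every vertex~$x$ has distance~$n$ from its complement~$\overline{x}$, the \emph{antipode} of~$x$, and so every spanning subgraph of~$Q_n$ has diameter at least~$n$.
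We call the subgraph \emph{diameter-preserving} if its diameter equals~$n$.

The hypercube is a standard model of an interconnection network, and its sparse subgraphs with good distance properties have been studied from several angles.
Erd\H{o}s, Hamburger, Pippert and Weakley~\cite{EHPW} considered subgraphs in which no distance grows by more than~2; see~\cite{AHK,BK} for later work on such additive spanners.
They also asked two questions about diameter-preserving subgraphs, namely whether their maximum degree can be bounded by a constant, and how few edges they can have.
Nenadov, Sawhney, Sudakov and Wagner~\cite{NSSW} answered the first question with a construction of maximum degree at most~120, and they restated the second one as an open problem.

\subsection{Minimizing the number of edges}

The second question goes back to Graham and Harary~\cite{GH}, who asked how many edges can be deleted from~$Q_n$ without changing the diameter.
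A connected spanning subgraph needs $2^n-1$ edges in any case, so the quantity of interest is the \emph{excess} of a graph, its number of edges minus its number of vertices.
We write~$\xi(n)$ for the minimum excess of a diameter-preserving subgraph of~$Q_n$.
For $n\geq 2$ it is known that
\begin{equation}
\label{eq:known}
\frac{2^n-1}{2n}-1\leq \xi(n)\leq \binom{n}{\lfloor n/2\rfloor}-2.
\end{equation}
The lower bound is proved in~\cite[Prop.~4.2]{NSSW} and the upper bound in~\cite{EHPW}; see also the earlier bounds of Bouabdallah, Delorme and Djelloul~\cite{BDD}.
The two sides of~\eqref{eq:known} differ by a factor of order~$\sqrt{n}$.

The upper bound comes from \emph{monotone} subgraphs, in which every vertex lies on a path of length~$n$ from~$0^n$ to~$1^n$.
In such a graph any two vertices lie on a closed walk of length~$2n$, so they have distance at most~$n$.
The right hand side of~\eqref{eq:known} is the minimum excess of a monotone subgraph, and Graham conjectured that it equals~$\xi(n)$ (see~\cite[Sec.~3]{CEWW}).
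Charton, Ellenberg, Wagner and Williamson~\cite{CEWW} refuted this for $n=6$, where their machine learning method PatternBoost found a graph with 81 instead of 82 edges.
To our knowledge, neither side of~\eqref{eq:known} has been improved asymptotically.

The same two orders of magnitude occur for the number of crossings in a Venn diagram with $n$ curves.
Monotone diagrams need $\binom{n}{\lfloor n/2\rfloor}$ crossings, but Brenner, Gregor, M\"utze and Verciani~\cite{BGMV} constructed diagrams with only $O(2^n/n)$.
Their idea is to partition the hypercube into isometric pieces of linear length, using a theorem of Ramras~\cite{Ram}, and to spend only a constant number of further edges on each piece.
We apply this idea to the diameter problem.

\subsection{Our results}

Our main result determines~$\xi(n)$ asymptotically.
It improves the upper bound in~\eqref{eq:known} by a factor of order~$\sqrt{n}$ and the lower bound by a factor of~4.

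\begin{theorem}
\label{thm:main}
The minimum number of edges of a spanning subgraph of~$Q_n$ with diameter~$n$ is $2^n+(2+o(1))2^n/n$.
More precisely, we have
\[ \left(2-O\bigg(\sqrt{\frac{\log n}{n}}\bigg)\right)\frac{2^n}{n}\leq \xi(n)\leq \left(2+O\bigg(\frac{\log n}{n}\bigg)\right)\frac{2^n}{n}. \]
\end{theorem}

The second result shows that every additional unit of diameter saves a factor of order~$n$ in the excess.

\begin{theorem}
\label{thm:slack}
For every fixed integer $s\geq 0$, the minimum number of edges of a spanning subgraph of~$Q_n$ with diameter at most~$n+s$ is $2^n+\Theta(2^n/n^{s+1})$.
\end{theorem}

The graphs constructed for Theorem~\ref{thm:main} have a few vertices of degree close to~$n$.
Our third result shows that bounded degree suffices to come arbitrarily close to the optimal constant~2.

\begin{theorem}
\label{thm:degree}
For every fixed integer $\Delta\geq 7$ and all sufficiently large~$n$, there is a spanning subgraph of~$Q_n$ with diameter~$n$, maximum degree at most~$\Delta$, and at most
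\[ 2^n+\left(2+\frac{4}{\Delta-6}+o(1)\right)\frac{2^n}{n} \]
edges.
\end{theorem}

In particular, for large~$n$ the degree bound~120 from~\cite{NSSW} can be replaced by~7.

\subsection{The hypercube as an oriented torus}
\label{sec:torus}

The graph~$Q_2$ is a 4-cycle, and we identify its vertices $00,01,11,10$ with the elements $0,1,2,3$ of~$\Z_4$.
For $n=2m+w$, this identifies the vertex set of~$Q_n$ with the group
\[ \Z_4^m\times\Z_2^w. \]
We refer to the elements of $[m]:=\{1,\ldots,m\}$ as \emph{types}.
Every type consists of two directions, and the remaining $w$ directions have no type.
For $i\in[m]$ we write~$e_i$ for the $i$th unit vector of~$\Z_4^m$, and we say that the edges $\{x,x+e_i\}$ have type~$i$.
A \emph{forward path} is a path of the form
\[ (x,\;x+e_{i_1},\;x+e_{i_1}+e_{i_2},\;\ldots,\;x+e_{i_1}+\cdots+e_{i_\ell}) \]
with $\ell\geq 0$ and pairwise distinct types $i_1,\ldots,i_\ell$.
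Such a path uses no direction twice, i.e., it is isometric.

\subsection{Proof ideas}
\label{sec:ideas}

For the upper bound in Theorem~\ref{thm:main} we take $m=\lfloor n/2\rfloor$ and partition~$Q_n$ into $(2+o(1))2^n/n$ forward paths, which we call \emph{threads}.
We add at most one edge at each end of each thread.
These edges form forests that lead to a small set of vertices, the \emph{core}, in which we can afford to keep all edges.
The excess is then essentially the number of threads.

The difficulty is that a vertex in the middle of a thread has to walk about $n/4$ steps before it reaches the core, and these steps may lead away from its target.
This is where the orientation of the 4-cycles is used.
Given two vertices~$x$ and~$x'$, we consider the route that leaves~$x$ forwards and enters~$x'$ from behind, and the route with the roles exchanged; see Figure~\ref{fig:trip}.
Together they form a closed walk that takes at most four steps in each factor~$\Z_4$.
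Hence one of them has length at most~$n$, just as in a monotone subgraph.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[dot/.style={circle,fill=black,inner sep=1.5pt}]
\draw[rounded corners,fill=black!8] (-0.8,-0.5) rectangle (0.5,2);
\draw[rounded corners,fill=black!8] (7.5,-0.5) rectangle (8.8,2);
\node[dot,label=left:$u$] (u) at (0,1.5) {};
\node[dot,label=right:$v$] (v) at (8,1.5) {};
\node[dot,label=left:$u'$] (uu) at (0,0) {};
\node[dot,label=right:$v'$] (vv) at (8,0) {};
\node[dot,label=above:$x$] at (3,1.5) {};
\node[dot,label=below:$x'$] at (4.8,0) {};
\draw[thick,-stealth] (u) -- (v);
\draw[thick,-stealth] (uu) -- (vv);
\draw[dashed] (v) -- (uu);
\draw[dashed] (vv) -- (u);
\end{tikzpicture}
\caption{A closed walk of length at most~$2n$ through~$x$ and~$x'$.
The solid lines are forward paths, and the dashed lines are shortest paths of~$Q_n$ that stay in the core.}
\label{fig:trip}
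\end{figure}

For the lower bound, let~$t$ be the smallest radius at which all balls of the subgraph have at least~$n^3$ vertices.
Then all vertices are within distance~$t$ of some very small set.
On the other hand, some vertex needs about $t+n/2$ steps to reach almost any other vertex, so seen from there almost everything lies in about $n/2-t$ distance layers.
One of $t$ and $n/2-t$ is at most~$n/4$, which forces a layer with about $4\cdot 2^n/n$ vertices, and the excess is essentially at least half the size of any layer.

For Theorem~\ref{thm:slack} we place the threads on a covering code and attach all other vertices by trees.
For Theorem~\ref{thm:degree} we replace the core by a network of bounded degree, and we charge the extra steps in this network to types that the threads do not use.

\section{Forward paths in the hypercube}

\subsection{Preliminaries}

We write $d_G$ for the distance in a graph~$G$, and $d$ for the distance in the hypercube.
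For $x\in\Z_4^m\times\Z_2^w$ we denote the coordinates in~$\Z_4$ by $x_1,\ldots,x_m$ and the component in~$\Z_2^w$ by~$\hat{x}$.
For $S\subseteq[m]$ we define $x_S:=(x_i)_{i\in S}$ and $e_S:=\sum_{i\in S}e_i$.
With $\|0\|:=0$, $\|1\|:=\|3\|:=1$ and $\|2\|:=2$ we have
\[ d(x,y)=\sum_{i=1}^m\|x_i-y_i\|+d(\hat{x},\hat{y}). \]
In particular, distances are invariant under translations of the group.
A forward path that starts at~$u$ and uses the set of types~$S$ has length~$|S|$ and ends at~$u+e_S$.

\subsection{Partition into forward paths}

The \emph{binary reflected Gray code} is the Hamiltonian path of~$Q_k$ whose $a$th edge has direction~$j$ if and only if $a\equiv 2^{j-1}\pmod{2^j}$.
We obtain our partition by lifting pieces of this path along a homomorphism.

\begin{lemma}
\label{lem:part}
For any integers $1\leq k<m$, the set~$\Z_4^m$ can be partitioned into at most
\[ \left(\frac{1}{m-k}+\frac{1}{2^k}\right)4^m \]
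forward paths.
\end{lemma}

\begin{proof}
Let $r:=m-k$.
As $\sum_{j=1}^k\lceil r/2^j\rceil\leq r+k=m$, we can partition~$[m]$ into sets $I_1,\ldots,I_k$ with $|I_j|\geq\lceil r/2^j\rceil\geq 1$.
Let $\varphi\colon\Z_4^m\to\Z_2^k$ be the homomorphism that maps~$e_i$ to the $j$th unit vector for all $i\in I_j$.
It is surjective, so all its fibers have size~$4^m/2^k$.

Cut the binary reflected Gray code in~$Q_k$ into $\lceil 2^k/r\rceil$ vertex-disjoint subpaths with at most $r$ vertices each, and let $(y_0,\ldots,y_\ell)$ be one of them.
It has at most $\lceil r/2^j\rceil\leq |I_j|$ edges of direction~$j$.
Consequently, there are pairwise distinct types $i_1,\ldots,i_\ell$ with $\varphi(e_{i_a})=y_a-y_{a-1}$ for $a=1,\ldots,\ell$.
From every vertex of~$\varphi^{-1}(y_0)$ we start a forward path with these types.
Translation by $e_{i_1}+\cdots+e_{i_a}$ is a bijection from~$\varphi^{-1}(y_0)$ to~$\varphi^{-1}(y_a)$, so these paths partition $\varphi^{-1}(\{y_0,\ldots,y_\ell\})$.
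Doing this for every subpath yields a partition of~$\Z_4^m$ into $\lceil 2^k/r\rceil\cdot 4^m/2^k\leq(1/r+2^{-k})4^m$ forward paths.
\end{proof}

If one lifts the entire Gray code to~$\Z_2^m$ with $m=2^k-1$ in this way, the result is Ramras's partition~\cite{Ram}, and the kernel of~$\varphi$ is the subspace used in~\cite{BGMV}.
Cutting the Gray code removes the restriction on~$m$.
A bound of the same quality also follows from the Gray codes with long bit runs of Goddyn and Gvozdjak~\cite{GG}.

\subsection{Closing up two forward paths}

The next lemma bounds the length of the closed walk in Figure~\ref{fig:trip}.

\begin{lemma}
\label{lem:trip}
For any $u,u'\in\Z_4^m\times\Z_2^w$ and any $S,S'\subseteq[m]$ we have
\[ |S|+d(u+e_S,u')+|S'|+d(u'+e_{S'},u)\leq 4m+2d(\hat{u},\hat{u}'). \]
\end{lemma}

\begin{proof}
The factor~$\Z_2^w$ contributes $2d(\hat{u},\hat{u}')$ to the left hand side, so it suffices to show that every type~$i$ contributes at most~4.
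Let $c\in\{0,1,2\}$ count how many of~$S$ and~$S'$ contain~$i$, and let~$\delta$ be the $i$th coordinate of $u'-u-e_S$.
The $i$th coordinate of $u'+e_{S'}-u$ is~$\delta+c$, so type~$i$ contributes $c+\|\delta\|+\|\delta+c\|$.
This is at most~4, because every $\delta\in\Z_4$ satisfies
\[ 2\|\delta\|\leq 4,\qquad \|\delta\|+\|\delta+1\|\leq 3,\qquad \|\delta\|+\|\delta+2\|=2. \qedhere \]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{The upper bound}

We state the construction in a form that also covers Theorem~\ref{thm:slack}.
For Theorem~\ref{thm:main} only the case $s=0$ and $C=\Z_2^w$ is needed.

\begin{lemma}
\label{lem:constr}
Let $k\geq 1$, $m>3k$ and $w,s\geq 0$ be integers, and let $n:=2m+w$.
Let $C\subseteq\Z_2^w$ be such that every element of~$\Z_2^w$ has distance at most~$s$ from~$C$, and any two elements of~$C$ have distance at most~$w-s$.
Then $Q_n$ has a spanning subgraph with diameter at most~$n+s$ and excess at most
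\[ \left(\frac{1}{m-3k}+\frac{1}{2^k}\right)\frac{|C|}{2^w}\,2^n+n2^{n-k}. \]
\end{lemma}

\begin{proof}
We partition the types into three sets $A,B,M$ with $|A|=|B|=k$, and we fix a partition~$\cP$ of~$\Z_4^M$ into forward paths as in Lemma~\ref{lem:part}.
The set $X:=\Z_4^m\times C$ is a disjoint union of copies of~$\Z_4^M$, one for each choice of the remaining coordinates, and we partition every copy according to~$\cP$.
The resulting forward paths are the \emph{threads}.
As $|M|=m-2k$, their number~$N$ satisfies
\begin{equation}
\label{eq:N}
N\leq\left(\frac{1}{m-3k}+\frac{1}{2^k}\right)|X|,\qquad\text{where } |X|=\frac{|C|}{2^w}\,2^n.
\end{equation}
Let~$K_A$ be the set of all vertices~$x$ of~$Q_n$ for which $x_i$ is even for every $i\in A$, and define~$K_B$ analogously.
The graph~$G$ has the following edges:
\begin{enumerate}[label=(\roman*),leftmargin=10mm]
\item All edges of the threads.
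\item For every last vertex~$x$ of a thread with $x\notin K_B$, the edge $\{x,x+e_i\}$, where $i\in B$ is minimal such that $x_i$ is odd.
\item For every first vertex~$x$ of a thread with $x\notin K_A$, the edge $\{x-e_i,x\}$, where $i\in A$ is minimal such that $x_i$ is odd.
\item All edges of~$Q_n$ with both ends in $K_A\cup K_B$.
\item For every vertex $x\notin X$, one edge to a neighbor that is closer to~$X$ in~$Q_n$.
\end{enumerate}
There are $|X|-N$ edges in~(i), at most~$N$ in each of~(ii) and~(iii), and $2^n-|X|$ in~(v).
Since $|K_A|=|K_B|=2^{n-k}$, there are at most $n2^{n-k}$ edges in~(iv).
The excess of~$G$ is therefore at most $N+n2^{n-k}$, and \eqref{eq:N} gives the claimed bound.

To bound the diameter we make two observations.

First, every vertex of~$X$ lies on a forward path in~$G$ that starts in~$K_A$ and ends in~$K_B$.
Indeed, whether $x\in X$ is the last vertex of its thread depends only on~$x_M$.
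An edge in~(ii) thus leads from a last vertex to another last vertex, which has one odd coordinate fewer in~$B$.
Following such edges extends any thread forwards until it ends in~$K_B$, using every type in~$B$ at most once.
Similarly, the edges in~(iii) extend it backwards until it starts in~$K_A$, using every type in~$A$ at most once.
As $A$, $M$ and~$B$ are disjoint, the result is a forward path.

Second, we have $d_G(v,u)=d(v,u)$ for all $v\in K_B$ and $u\in K_A$.
To see this, walk from~$v$ to~$u$ along a shortest path of~$Q_n$ that first corrects the coordinates in~$A$ and then all others.
The first part stays in~$K_B$ and the second part stays in~$K_A$, so all edges of this path belong to~(iv).

Now let $x,x'\in X$.
By the first observation, $x$ lies on a forward path in~$G$ from some $u\in K_A$ to $u+e_S\in K_B$, and $x'$ lies on one from some $u'\in K_A$ to $u'+e_{S'}\in K_B$.
Note that $\hat{u}=\hat{x}$ and $\hat{u}'=\hat{x}'$ belong to~$C$.
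By the second observation and Lemma~\ref{lem:trip}, $G$ has a closed walk through~$x$ and~$x'$ of length
\[ |S|+d(u+e_S,u')+|S'|+d(u'+e_{S'},u)\leq 4m+2(w-s)=2(n-s). \]
It follows that $d_G(x,x')\leq n-s$.
Every vertex reaches~$X$ in at most $s$ steps along edges in~(v), so the diameter of~$G$ is at most $(n-s)+2s=n+s$.
\end{proof}

\subsection{The lower bound}

The following lemma extends the counting argument in~\cite[Prop.~4.2]{NSSW} from one root to a set of roots.

\begin{lemma}
\label{lem:layer}
Let $G$ be a connected graph with minimum degree at least~2 and excess~$\xi$, and let~$R$ be a nonempty set of vertices.
For every $i\geq 0$, at most $2(\xi+|R|)$ vertices have distance exactly~$i$ from~$R$.
\end{lemma}

\begin{proof}
The degree condition implies $\xi\geq 0$, which settles the case $i=0$.
Let $i\geq 1$.
For every vertex outside of~$R$ choose a neighbor that is closer to~$R$ as its parent.
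This defines a spanning forest, and exactly $\xi+|R|$ edges of~$G$ are not in this forest.
Every vertex at distance~$i$ from~$R$ has a childless descendant, possibly itself, and distinct vertices at distance~$i$ have no common descendants.
A childless vertex outside of~$R$ has degree~1 in the forest, so it is an end of one of the $\xi+|R|$ other edges.
\end{proof}

\begin{lemma}
\label{lem:lower}
Let $n\geq 30$ and $\lambda:=\sqrt{2n\ln n}$.
Then we have
\[ \xi(n)\geq\frac{2-1/n}{n+2\lambda+6}\,2^n-\frac{2^{n+1}}{n^2}. \]
\end{lemma}

\begin{proof}
Let~$G$ be a diameter-preserving subgraph of~$Q_n$ with excess~$\xi$.
If a vertex~$x$ had only one neighbor~$y$ in~$G$, then $d_G(x,\overline{y})=1+d_G(y,\overline{y})>n$.
So~$G$ has minimum degree at least~2, and Lemma~\ref{lem:layer} applies.
Let~$t$ be the smallest integer such that every ball of radius~$t$ in~$G$ has at least~$n^3$ vertices.
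Since $1<n^3\leq 2^n$, we have $1\leq t\leq n$.
We derive two inequalities, one that is strong for small~$t$ and one that is strong for large~$t$.

For the first one, select every vertex independently with probability~$n^{-2}$, and then add all vertices whose ball of radius~$t$ contains no selected vertex.
The expected size of the resulting set is at most $(n^{-2}+\exp(-n))2^n\leq 2^{n+1}/n^2$.
Hence there is a set~$R$ of at most this size such that every vertex has distance at most~$t$ from~$R$ in~$G$.
Lemma~\ref{lem:layer} yields
\begin{equation}
\label{eq:small}
2^n\leq 2(t+1)\left(\xi+\frac{2^{n+1}}{n^2}\right).
\end{equation}

For the second one, note that by the choice of~$t$ there is a vertex~$x$ whose ball~$B$ of radius~$t-1$ in~$G$ has fewer than~$n^3$ vertices.
By Hoeffding's inequality~\cite{Hoe}, for any fixed vertex~$u$ the fraction of vertices~$y$ with $d(u,y)\leq n/2-\lambda$ is at most $\exp(-2\lambda^2/n)=n^{-4}$.
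Consequently, the set
\[ Y:=\{y\mid d(u,y)>n/2-\lambda\text{ for all }u\in B\} \]
has size at least $(1-1/n)2^n$.
It is disjoint from~$B$, as $\lambda\leq n/2$ for $n\geq 30$.
A shortest path in~$G$ from~$x$ to a vertex $y\in Y$ is still in~$B$ after $t-1$ steps, and therefore
\[ t-1+n/2-\lambda<d_G(x,y)\leq n. \]
This leaves at most $n/2+\lambda-t+2$ possible values for~$d_G(x,y)$.
Lemma~\ref{lem:layer} with $R=\{x\}$, together with $1\leq 2^{n+1}/n^2$, yields
\begin{equation}
\label{eq:large}
\left(1-\frac1n\right)2^n\leq 2\left(\frac n2+\lambda-t+2\right)\left(\xi+\frac{2^{n+1}}{n^2}\right).
\end{equation}

In the sum of~\eqref{eq:small} and~\eqref{eq:large} the parameter~$t$ cancels, and we obtain
\[ \left(2-\frac1n\right)2^n\leq(n+2\lambda+6)\left(\xi+\frac{2^{n+1}}{n^2}\right). \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound follows from Lemma~\ref{lem:lower}.
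For the upper bound we apply Lemma~\ref{lem:constr} with $m:=\lfloor n/2\rfloor$, $w:=n-2m$, $s:=0$ and $C:=\Z_2^w$.
This shows that
\begin{equation}
\label{eq:upper}
\xi(n)\leq\left(\frac{1}{\lfloor n/2\rfloor-3k}+\frac{n+1}{2^k}\right)2^n
\end{equation}
for every $k\geq 1$ with $3k<\lfloor n/2\rfloor$.
For large~$n$ we may take $k:=\lceil 3\log_2 n\rceil$, and then the right hand side is $(2+O(\frac{\log n}{n}))2^n/n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:slack}}

For $s\geq 1$ the subgraph may have vertices of degree~1, so Lemma~\ref{lem:layer} is no longer available.
Instead we show that the trees hanging off the graph have depth at most~$s$.
We write $V(n,s):=\sum_{i=0}^s\binom{n}{i}$ for the size of a ball of radius~$s$ in~$Q_n$.

\begin{lemma}
\label{lem:cover}
If a spanning subgraph~$G$ of~$Q_n$ has diameter at most~$n+s$ and excess~$\xi$, then
\[ 2(n+s)(\xi+1)+V(n,s+1)\geq\frac{2^n}{V(n,s)}. \]
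\end{lemma}

\begin{proof}
Fix a breadth-first search tree of~$G$ with root~$r$.
It has depth at most~$n+s$, and it misses exactly $\xi+1$ edges of~$G$.
Let~$T$ consist of all vertices of depth at most~$s+1$, and of all vertices on the tree paths from~$r$ to the ends of the missing edges.
Then $T$ is closed under taking parents, and $|T|\leq 2(n+s)(\xi+1)+V(n,s+1)$.
It thus suffices to prove that every vertex $x\notin T$ has distance at most~$s$ from~$T$.

Let~$z$ be the closest ancestor of~$x$ in~$T$, let~$y$ be the child of~$z$ on the tree path to~$x$, and let~$Y$ be the set of descendants of~$y$, including~$y$.
As $y\notin T$, the set~$Y$ is disjoint from~$T$, so $\{y,z\}$ is the only edge of~$G$ that leaves~$Y$.
Furthermore, $z$ has depth at least~$s+1$.
The antipode~$\overline{z}$ is not in~$Y$, as otherwise its depth would be at least $s+1+n$.
Hence every path in~$G$ from~$x$ to~$\overline{z}$ passes through~$z$, and we get
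\[ n+s\geq d_G(x,\overline{z})=d_G(x,z)+d_G(z,\overline{z})\geq d(x,z)+n. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slack}]
As $V(n,s)=O(n^s)$, Lemma~\ref{lem:cover} shows that the excess is $\Omega(2^n/n^{s+1})$.

For the upper bound we may assume that $s\geq 1$, by Theorem~\ref{thm:main}, and that $n$ is large.
We use a variant of the Hamming code that has no antipodal pairs.
Let $h=2^j\geq 4$ be the power of~2 with $\frac{n}{4s}<h\leq\frac{n}{2s}$.
Let $\psi\colon\Z_2^h\to\Z_2^j$ be a linear map that sends the $h$ unit vectors onto the $h-1$ nonzero vectors of~$\Z_2^j$, so that exactly one of them is hit twice, and let~$D$ be its kernel.
Then $|D|=2^h/h$, and every element of~$\Z_2^h$ has distance at most~1 from~$D$.
The nonzero vectors of~$\Z_2^j$ sum to zero for $j\geq 2$, so $\psi(1^h)$ is the vector that is hit twice.
In particular $1^h\notin D$, so any two elements of~$D$ have distance at most~$h-1$.

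Choose $w\in\{sh,sh+1\}$ with the same parity as~$n$, and define $C:=D^s\times\Z_2^{w-sh}$.
This set satisfies both conditions of Lemma~\ref{lem:constr}, and we have $|C|/2^w=h^{-s}=O(n^{-s})$.
We apply the lemma with $m:=(n-w)/2\geq n/4-1$ and $k:=\lceil(s+2)\log_2 n\rceil$, and obtain a spanning subgraph with diameter at most~$n+s$ and excess $O(2^n/n^{s+1})$.
\end{proof}

\section{Proof of Theorem~\ref{thm:degree}}

In the proof of Lemma~\ref{lem:constr}, large degrees arise in the forests~(ii) and~(iii) and in the core~(iv).
We replace the forests by lifts of a tree of bounded degree.
We replace the core by long paths along which the directions become available a few at a time.
The latter device is taken from~\cite{NSSW}, and it also underlies the cube-connected cycles of Preparata and Vuillemin~\cite{PV}, on which the next lemma is modeled.

\begin{lemma}
\label{lem:tree}
Let $k\geq 2$ and $0\leq p<2^{k-1}$.
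Then $Q_k$ has a path $(y_0,\ldots,y_p)$ and a spanning tree~$F$ with root~$y_0$, maximum degree at most~4 and depth at most~$8k$, such that $y_0,\ldots,y_p$ all have degree~1 in~$F$.
\end{lemma}

\begin{proof}
Let $a:=\lceil\log_2 k\rceil$, so $a\leq k-1$ and $k\leq 2^a<2k$, and let $(z_1,\ldots,z_{2^a})$ be a Hamiltonian path of~$Q_a$.
We write the vertices of~$Q_k$ as triples in $\{0,1\}^a\times\{0,1\}^{k-1-a}\times\{0,1\}$, and we call a vertex \emph{low} or \emph{high} if its last entry is~0 or~1, respectively.
Among the low vertices we take all copies of the Hamiltonian path.
In addition, for $j=1,\ldots,k-1-a$ and every low vertex with first component~$z_j$, we take the edge that flips the $j$th bit of the second component.
This graph on the low vertices has maximum degree at most~3.
Its diameter is at most $3\cdot 2^a+k\leq 7k$, as we can move the first component to~$z_1$, then run through the Hamiltonian path while correcting the second component, and then correct the first component.

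Joining every high vertex to its low neighbor gives a spanning subgraph of~$Q_k$ with maximum degree at most~4 and diameter at most $7k+2\leq 8k$, in which all high vertices have degree~1.
Let $(y_0,\ldots,y_p)$ be any path of~$Q_k$ on high vertices, and let~$F$ be a breadth-first search tree of this subgraph with root~$y_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
We write $n=2m+w$ with $w\in\{0,1\}$, and we define
\[ b:=\Delta-4\geq 3,\qquad k:=\lceil 3\log_2 n\rceil,\qquad p:=\left\lceil\frac{n}{2b}\right\rceil. \]
Let $(y_0,\ldots,y_p)$ and~$F$ be given by Lemma~\ref{lem:tree}.
We reserve one type~$\tau$, and for $c\in\{0,1\}$ we reserve sets of types
\[ A_c=\{\alpha_c(i,j)\mid i\in[8k],\ j\in[k]\}\quad\text{and}\quad P_c=\{\pi_c(1),\ldots,\pi_c(p)\}, \]
where all these types are distinct.
Let $P:=P_0\cup P_1$, and let~$M$ be the set of types that are not reserved, so
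\begin{equation}
\label{eq:M}
|M|=m-1-16k^2-2p=\left(\frac12-\frac1b-o(1)\right)n.
\end{equation}

Let $\varphi_c\colon\Z_4^m\times\Z_2^w\to\Z_2^k$ be the homomorphism that maps $e_{\alpha_c(i,j)}$ to the $j$th unit vector, $e_{\pi_c(t)}$ to $y_t-y_{t-1}$, and all other unit vectors to~0.
We split the vertices of~$Q_n$ into the two \emph{halves} $X_c:=\{x\mid x_\tau\equiv c\pmod 2\}$, and we call $\varphi_c(x)$ the \emph{state} of a vertex~$x\in X_c$.
Within each half, all $2^k$ states occur equally often.
Let~$K_c$ be the set of vertices in~$X_c$ with state~$y_0$, and let~$R$ be the set of all vertices with a state in $\{y_0,\ldots,y_p\}$.
Note that $|R|=(p+1)2^{n-k}\leq 2^n/n^2$.

\medskip\noindent\emph{Threads and their extensions.}
Fix a partition~$\cP$ of~$\Z_4^M$ as in Lemma~\ref{lem:part}.
Changing~$x_M$ affects neither the half nor the state of~$x$, so the complement of~$R$ is a disjoint union of copies of~$\Z_4^M$.
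We partition each copy into threads according to~$\cP$.
Moreover, every vertex of~$R$ forms a thread of length~0.

For a vertex~$x$ with state $y\neq y_0$, let $i(x)$ be the depth of~$y$ in~$F$, and let~$j(x)$ be the direction of the edge from~$y$ to its parent.
We define
\[ x^+:=\begin{cases} x+e_\tau & \text{if } x\in X_1,\\ x+e_{\alpha_0(i(x),j(x))} & \text{if } x\in X_0\setminus K_0,\end{cases}
\qquad
x^-:=\begin{cases} x-e_\tau & \text{if } x\in X_0,\\ x-e_{\alpha_1(i(x),j(x))} & \text{if } x\in X_1\setminus K_1,\end{cases} \]
and we refer to the edges $\{x,x^+\}$ and $\{x,x^-\}$ as \emph{links}.
The links of type~$\tau$ form a single perfect matching of~$Q_n$.
Every other link stays in one half and replaces the state by its parent in~$F$.
For each half and each edge of~$F$, these links form a perfect matching between the vertices with the two corresponding states.
Hence a vertex with state~$y$ is incident with exactly $1+\deg_F(y)$ links.

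We extend every thread by applying $x\mapsto x^+$ repeatedly to its last vertex until we reach~$K_0$, and by applying $x\mapsto x^-$ repeatedly to its first vertex until we reach~$K_1$.
As the thread lies in one half, exactly one of the two extensions uses the type~$\tau$, and it does so once.
No type in~$A_0$ or~$A_1$ is repeated, because the depth of the state decreases in each such step.
Every extended thread is therefore a forward path from~$K_1$ to~$K_0$ that uses no type in~$P$.

\medskip\noindent\emph{The graph.}
We partition the $n-2$ directions that do not belong to the type~$\tau$ into two sets~$D_0$ and~$D_1$ of size at most~$n/2$, such that the directions of the types in $A_c\cup P_c$ lie in~$D_{1-c}$.
This is possible for large~$n$, as $2|A_c\cup P_c|\leq n/3+o(n)$.
We further split~$D_c$ into sets $D_{c,1},\ldots,D_{c,p}$ of size at most~$b$.
The graph~$G$ consists of all extended threads and the following edges, for $c\in\{0,1\}$ and $t\in[p]$:
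\begin{enumerate}[label=(\roman*),leftmargin=10mm]
\item For every $x\in X_c$ with state~$y_{t-1}$, the edge from~$x$ to $x+(-1)^ce_{\pi_c(t)}$, which is a vertex of~$X_c$ with state~$y_t$.
\item For every $x\in X_c$ with state~$y_t$, all edges at~$x$ with a direction in~$D_{c,t}$.
These edges change neither the half nor the state.
\item All edges of type~$\tau$ between vertices~$x$ that satisfy $\varphi_0(x)=\varphi_1(x)=y_p$.
\end{enumerate}
All edges in (i)--(iii) have both ends in~$R$.

\medskip\noindent\emph{Maximum degree.}
A vertex outside of~$R$ is incident with at most two thread edges and at most five links, so it has degree at most $7\leq\Delta$.
A vertex in~$R$ is incident with no thread edges, at most two links, at most two edges in~(i), and at most~$b$ edges in~(ii).
It can be incident with edges in~(iii) only if its state is~$y_p$.
In this case it has only one edge in~(i), and only one of its two edges of type~$\tau$ is not a link.
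So all vertices in~$R$ have degree at most $b+4=\Delta$.

\medskip\noindent\emph{Diameter.}
We claim that
\begin{equation}
\label{eq:route}
d_G(v,u)\leq|P|+d(v+e_P,u)\qquad\text{for all $v\in K_0$ and $u\in K_1$.}
\end{equation}
Let $v^*:=v+e_{P_0}$ and $u^*:=u-e_{P_1}$, and let~$Z$ be the set of directions in which $v^*$ and~$u^*$ differ.
By translation invariance we have $|Z|=d(v+e_P,u)$.
Starting at~$v$, we follow $p$ edges in~(i) through the states $y_1,\ldots,y_p$, and in state~$y_t$ we flip the directions in $Z\cap D_{0,t}$ using edges in~(ii).
As the directions of the types in~$P_0$ are not in~$D_0$, we arrive at the vertex~$z$ obtained from~$v^*$ by flipping $Z\cap D_0$, and $\varphi_0(z)=y_p$.
In the same way we walk inside~$X_1$ from~$u$ to the vertex~$z'$ obtained from~$u^*$ by flipping $Z\cap D_1$, and $\varphi_1(z')=y_p$.
The vertices~$z$ and~$z'$ differ only in the coordinate~$\tau$, which is even in~$z$ and odd in~$z'$.
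So they are adjacent in~$Q_n$, and since $\varphi_0(e_\tau)=\varphi_1(e_\tau)=0$, the edge between them belongs to~(iii).
The resulting walk from~$v$ to~$u$ has length $2p+|Z|$, which proves~\eqref{eq:route}.

Now consider any two vertices~$x$ and~$x'$.
Their extended threads lead from some $u\in K_1$ to $u+e_S\in K_0$ and from some $u'\in K_1$ to $u'+e_{S'}\in K_0$, where $S$ and~$S'$ are disjoint from~$P$.
By~\eqref{eq:route}, $G$ has a closed walk through~$x$ and~$x'$ of length at most
\[ |S\cup P|+d(u+e_{S\cup P},u')+|S'\cup P|+d(u'+e_{S'\cup P},u). \]
By Lemma~\ref{lem:trip} this is at most $4m+2w=2n$, so $d_G(x,x')\leq n$.

\medskip\noindent\emph{Number of edges.}
Let~$N$ be the number of vertices~$x$ of~$Q_n$ for which $x_M$ is the last vertex of a path in~$\cP$.
Lemma~\ref{lem:part} and~\eqref{eq:M} give
\[ N\leq\left(\frac{1}{|M|-k}+\frac{1}{2^k}\right)2^n=\left(\frac{2b}{b-2}+o(1)\right)\frac{2^n}{n}=\left(2+\frac{4}{\Delta-6}+o(1)\right)\frac{2^n}{n}. \]
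The threads have at most $2^n-N$ edges.
Links do not change~$x_M$, so the forward extensions of the threads outside of~$R$ only use links $\{x,x^+\}$ for which $x$ is one of these $N$ vertices.
By symmetry, their backward extensions also use at most~$N$ links.
The extensions of the threads in~$R$ and the edges in (i)--(iii) amount to at most $(16k+1+\Delta)|R|=o(2^n/n)$ edges.
In total, $G$ has at most $2^n+N+o(2^n/n)$ edges, as required.
\end{proof}

\section{Remarks and open problems}

Several finer questions are not answered by our results.

\begin{itemize}[leftmargin=4mm]
\item
Theorem~\ref{thm:main} does not give the exact value of~$\xi(n)$.
If we write $\xi(n)=2^{n+1}/(n+\varepsilon(n))$, then it says that $-O(\log n)\leq\varepsilon(n)\leq O(\sqrt{n\log n})$.
What is the order of~$\varepsilon(n)$?

\item
For $n\geq 200$ and $k:=\lceil 2\log_2 n\rceil$ we have $\lfloor n/2\rfloor-3k\geq n/4$, so~\eqref{eq:upper} gives $\xi(n)<6\cdot 2^n/n$.
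As $\binom{n}{\lfloor n/2\rfloor}\geq 2^n/(2\sqrt{n})$, Graham's conjecture fails for every $n\geq 200$.
In view of the example in~\cite{CEWW}, does it fail for every $n\geq 6$?

\item
What is the leading constant in Theorem~\ref{thm:slack} for $s\geq 1$?
Both of our bounds involve covering codes of radius~$s$, so the case $s=1$ seems the most accessible.

\item
For large~$n$, the smallest maximum degree of a diameter-preserving subgraph of~$Q_n$ is at least~3, and by Theorem~\ref{thm:degree} it is at most~7.
Which value is correct?
Can excess $(2+o(1))2^n/n$ be achieved with a maximum degree that does not depend on~$n$?
\end{itemize}

\end{document}
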